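\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\hY}{\widehat{Y}}
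\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Ram}{\mathrm{Ram}}

\numberwithin{equation}{section}

\title{Boundedness of Moishezon varieties of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Borisov--Alexeev--Borisov theorem to proper algebraic spaces: in any fixed dimension, the Moishezon varieties carrying an $\varepsilon$-lc Calabi--Yau pair with big boundary form a bounded family. We also show that Moishezon minimal models of general type with bounded volume are bounded, and that a Moishezon manifold with big canonical or anticanonical divisor has only finitely many $K$-equivalent models.
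\end{abstract}

\maketitle

\emph{The ground field is $\bC$.}

\section{Introduction}

The boundedness of Fano varieties is a basic finiteness theorem of birational geometry. It was proved for smooth varieties in \cite{KMM92}. Birkar \cite{Bir19,Bir21} proved it for $\varepsilon$-lc varieties, as conjectured by Alexeev and by A.~and L.~Borisov, and more generally for $\varepsilon$-lc Calabi--Yau pairs with big boundary. There are parallel results for canonical and minimal models of general type \cite{HMX18,MST20,Bir23}. All of these theorems assume projectivity. Their other hypotheses make sense on any proper algebraic space (compare the varieties of weak Fano type in \cite[\S1.1]{Sho20}), and non-projective examples appear as soon as one flips or flops only some of the components of an exceptional locus. This raises the question of whether boundedness holds without projectivity.

We answer this question in every dimension. By a \emph{Moishezon variety} we mean a normal, irreducible, proper algebraic space.

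\begin{thm}\label{main:Fano}
Let $n$ be a positive integer and let $\varepsilon>0$. Consider the Moishezon varieties $X$ of dimension $n$ for which there is an $\varepsilon$-lc pair $(X,\Delta)$ such that either
\begin{enumerate}
\item $K_X+\Delta\sim_\bR 0$ and $\Delta$ is big, or
\item $-(K_X+\Delta)$ is nef and big.
\end{enumerate}
These varieties form a bounded family.
\end{thm}

The same method applies to minimal models.

\begin{thm}\label{main:gt}
Let $n$ be a positive integer and let $\varepsilon,v>0$. The $\varepsilon$-lc Moishezon varieties $X$ of dimension $n$ such that $K_X$ is nef and $0<K_X^n\le v$ form a bounded family.
\end{thm}

In particular, the compact complex manifolds in either theorem have finitely many deformation types and diffeomorphism types. The hypothesis on the pair in Theorem \ref{main:Fano} is needed even in a case where it is automatic for projective varieties: Moishezon threefolds that are smooth, with $b_2=1$ and $-K_X$ big, are unbounded (Remark \ref{rem:example}).

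Both theorems come from a statement about \emph{MMP type contractions}, that is, birational contractions that do not decrease any discrepancy (Definition \ref{defn:MMP type}). Their targets are arbitrary Moishezon varieties. They need not be projective or $\bQ$-factorial.

\begin{thm}[see also Theorem \ref{thm:uniform}]\label{main:contraction}
Let $n,r$ be positive integers. Let $\cP(n,r)$ be the set of projective $\bQ$-factorial $\frac1r$-lc pairs $(X,\Delta)$ of dimension $n$ such that
\begin{enumerate}
\item $\vol(\Delta)\ge\frac1r$, and
\item there is a very ample divisor $L$ with $L^n\le r$ and $L-\Delta$ pseudo-effective.
\end{enumerate}
Then the targets of the MMP type contractions of members of $\cP(n,r)$ form a bounded family. Moreover, the number of MMP type contractions of each member is bounded in terms of $n$ and $r$.
\end{thm}

\begin{cor}\label{main:finite}
Let $(X,\Delta)$ be a klt pair on a Moishezon variety. If one of $\Delta$, $K_X+\Delta$ and $-(K_X+\Delta)$ is big, then $(X,\Delta)$ has only finitely many MMP type contractions. In particular, a Moishezon manifold with $K_X$ or $-K_X$ big is $K$-equivalent to only finitely many compact complex manifolds.
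\end{cor}

The closest earlier results concern a fixed projective pair with big boundary. Han, Qi and Zhuang \cite{HQZ25} bounded the local volumes, the Cartier indices and the fibers of the extremal contractions in its minimal model programs. Building on this, Hashizume \cite{Has26} showed that these programs pass through finitely many models. He also proved finiteness for projective $\bQ$-factorial small modifications satisfying a uniform klt condition \cite[Theorem 1.3]{Has26}. His proof works with the numerical classes of extremal rays. A non-projective model does not correspond to a chamber of the movable cone and may contain numerically trivial curves, so we use a different argument.

\medskip

\noindent\textbf{Sketch of proof.} The varieties in Theorems \ref{main:Fano} and \ref{main:gt} have projective small modifications, which are bounded by Birkar's theorems. The problem is therefore to bound the contractions $W\dashrightarrow Y$ of a given projective variety $W$. We pass to cones, so that each contraction becomes a morphism $\hY\to V$, \'etale in codimension one, to an affine variety $V$ independent of $Y$. As in \cite{HQZ25}, the bigness of the boundary bounds the local volumes of $\hY$ from below. By \cite{XZ24}, this bounds its multiplicities.

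The main step is to show that every analytic germ of every $\hY$ is a retract of a germ of a single scheme $U$ of finite type. We fiber the germ by curves and put them in a polynomial normal form of bounded degree, and $U$ is a universal family of such curves. A general curve of the fibration avoids the non-\'etale locus of $\hY\to V$, so its small deformations in $U$ lift to $\hY$. Analytic continuation then gives the retraction. After flattening $U\dashrightarrow W$, we obtain one smooth projective variety that maps to every $Y$ with fibers of bounded degree. Such morphisms are bounded by a deformation argument.

\medskip

\noindent\textbf{Outline of the article.} Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:germs} constructs the retractions. Section \ref{sec:models} derives the theorems above.

\section{Preliminary}\label{sec:prelim}

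\subsection{Notation and conventions}

Our terminology for pairs is that of \cite{KM98}. Boundaries are effective $\bR$-divisors, and $A_{X,\Delta}$ denotes the log discrepancy. Singularities of algebraic spaces are defined on \'etale charts. By \cite{Art70}, proper algebraic spaces are the same as compact Moishezon complex spaces. Every Moishezon variety has a log resolution by a smooth projective variety, and an $\bR$-Cartier divisor is \emph{nef} if its pullback to such a resolution is nef. An $\bR$-divisor $D$ on an $n$-dimensional Moishezon variety is \emph{big} if $\vol(D):=\limsup_k n!\,k^{-n}h^0(\lfloor kD\rfloor)$ is positive.

A set of Moishezon varieties is \emph{bounded} if all its members are isomorphic to fibers of one proper morphism of algebraic spaces of finite type. The \emph{degree} of a closed subset of a polarized variety is the sum of the degrees of its irreducible components.

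A \emph{birational contraction} $X\dashrightarrow Y$ is a birational map of Moishezon varieties whose inverse contracts no divisor. We write $D_Y$ for the pushforward of a divisor $D$ on $X$. Two contractions of $X$ are identified if they differ by an isomorphism of the targets.

\subsection{MMP type contractions}

We use the following notion from \cite{HQZ25}, allowing algebraic spaces.

\begin{defn}\label{defn:MMP type}
Let $(X,\Delta)$ be a klt pair. A birational contraction $X\dashrightarrow Y$ is an \emph{MMP type contraction} of $(X,\Delta)$ if $K_Y+\Delta_Y$ is $\bR$-Cartier and $A_{Y,\Delta_Y}(E)\ge A_{X,\Delta}(E)$ for every prime divisor $E$ over $X$.
\end{defn}

If $K_X+\Theta\sim_\bR c(K_X+\Delta)$ with $c>0$, then $K_Y+\Theta_Y$ is $\bR$-Cartier as well, and
\begin{equation}\label{eq:change boundary}
A_{Y,\Theta_Y}-A_{X,\Theta}=c\,(A_{Y,\Delta_Y}-A_{X,\Delta}).
\end{equation}

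\begin{lem}\label{lem:projective model}
Let $(X,\Delta)$ be a klt pair on a Moishezon variety such that $\Delta$ (resp. $K_X+\Delta$) is big.
\begin{enumerate}
\item There are a log smooth projective klt pair $(W,\Delta_W)$ with $\Delta_W$ (resp. $K_W+\Delta_W$) big, and an MMP type contraction $\mu\colon W\to X$ with $\mu_*\Delta_W=\Delta$.
\item If $K_X+\Delta$ is nef, then there is a small crepant birational map $(X',\Delta')\dashrightarrow(X,\Delta)$ with $X'$ projective and $\bQ$-factorial.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu\colon W\to X$ be a log resolution with $W$ projective and with reduced exceptional divisor $E_0$. Put $\Delta_W=\mu_*^{-1}\Delta+(1-\eta)E_0$ for $0<\eta\ll1$. Then $K_W+\Delta_W=\mu^*(K_X+\Delta)+E$, where $E\ge0$ has support $E_0$. If $\Delta$ is big, then so is $\mu_*^{-1}\Delta+kE_0$ for $k\gg0$, and hence so is $\Delta_W$, which has the same support. This gives (1).

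For (2), let $(X',\Delta')$ be a log terminal model of $(W,\Delta_W)$ \cite[Theorem 1.2]{BCHM}. On a common resolution with maps $p$ to $W$ and $q$ to $X'$ we have
\[
p^*\mu^*(K_X+\Delta)+p^*E=q^*(K_{X'}+\Delta')+F.
\]
Here $F\ge0$ is $q$-exceptional and contains the transform of every divisor contracted by $W\dashrightarrow X'$. Both $K_X+\Delta$ and $K_{X'}+\Delta'$ are nef, so the negativity lemma over $X$ and over $X'$ gives $p^*E=F$. Thus $X'\dashrightarrow X$ is small and crepant.
\end{proof}

\subsection{Boundedness of projective varieties and of singularities}

\begin{thm}\label{thm:projective}
Fix $n$, $\varepsilon$ and $v$. The projective $\bQ$-factorial varieties $X$ satisfying the hypotheses of Theorem \ref{main:Fano}(1) (resp. Theorem \ref{main:gt}) are bounded as projective varieties, and $\vol(-K_X)$ (resp. $\vol(K_X)$) is bounded away from zero.
\end{thm}

\begin{proof}
Boundedness is \cite[Corollary 1.2]{Bir21} in the first case and \cite[Theorem 1.5]{Bir23} in the second. In the first case a $(-K_X)$-MMP ends with an $\varepsilon$-lc weak Fano variety, so the volume bound follows from \cite[Theorem 1.2]{Bir19}. In the second case it follows from \cite[Theorem 1.3]{HMX14}.
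\end{proof}

\begin{thm}[{\cite[Theorem 1.8]{Bir21}}]\label{thm:lct}
Given $n$, $r$ and $\varepsilon$, there is $t>0$ with the following property. Let $(X,\Delta)$ be a projective $\varepsilon$-lc pair of dimension $n$, let $L$ be very ample with $L^n\le r$, and let $M\ge0$ be $\bR$-Cartier. If $L-\Delta$ and $L-M$ are pseudo-effective, then $(X,\Delta+tM)$ is lc.
\end{thm}

The \emph{local volume} \cite{Li18} of an $m$-dimensional klt singularity $o\in N$ is
\[
\hvol(o,N)=\inf_v A_N(v)^m\,\vol(v),
\]
where $v$ runs over the valuations centered at $o$ with $A_N(v)<\infty$.

\begin{thm}\label{thm:mult}
The multiplicity of an $m$-dimensional klt singularity with local volume at least $c>0$ is bounded in terms of $m$ and $c$.
\end{thm}

\begin{proof}
By the stable degeneration theorem \cite{XZ25}, the singularity degenerates to a K-semistable Fano cone with the same local volume. These cones are bounded by \cite[Theorem 1.1]{XZ24}, and multiplicity is upper semicontinuous.
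\end{proof}

\section{Germs over a fixed variety}\label{sec:germs}

In this section we fix a normal affine variety $V$ of dimension $m\ge2$ and a finite morphism $g=(g_1,\dots,g_m)\colon V\to\bA^m$. We also fix a nonzero polynomial $b$ on $\bA^m$ such that $g$ is \'etale over $\{b\ne0\}$. After replacing $b$ by a power, the vector fields $b\,\partial_1,\dots,b\,\partial_m$ on $\bA^m$ extend to derivations of $\cO(V)$.

\begin{defn}
Let $d$ be a positive integer. A \emph{$d$-bounded germ} is an $m$-dimensional klt singularity $o\in N$ with a morphism $\phi\colon N\to V$ such that
\begin{enumerate}
\item $\phi$ is \'etale outside a closed subset of codimension at least two,
\item $\mult_oN\le d$, and
\item $(N,\frac1d\dv\,\beta)$ is lc, where $\beta:=b\circ g\circ\phi$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:retract}
For every $d$ there are a normal scheme $U$ of finite type and a morphism $U\to V$ with the following property. For every $d$-bounded germ there are a closed point $u\in U$ and holomorphic maps of germs over $V$
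\[
(N,o)\xrightarrow{\ \iota\ }(U,u)\xrightarrow{\ \rho\ }(N,o)
\]
such that $\rho\circ\iota=\id$.
\end{thm}

The proof occupies the rest of the section. We write $(R,\fm)$ for the analytic local ring of $N$ at $o$. Until the end of the section, ``bounded'' means bounded in terms of $m$ and $d$.

\subsection{A polynomial normal form}

\begin{lem}\label{lem:coordinates}
For every $d$-bounded germ there are $s_1,\dots,s_{m-1},x,z\in\fm$ such that $R$ is finite and free of rank $e\le d$ over $R_0=\bC\{s,x\}$, and such that the discriminant $\disc(z)\in R_0$ and the norm $\Nm(\beta)\in R_0$ have bounded order of vanishing on the $x$-axis.
\end{lem}

\begin{proof}
A general linear projection $p\colon(N,o)\to(\bC^m,0)$ is finite of degree $e=\mult_oN$. It is flat because $N$ is Cohen--Macaulay. Let $E_1,E_2,\dots$ be the divisors over $N$ lying above the exceptional divisor of the blowup of $0\in\bC^m$. Denote their ramification indices by $e_j$ and their residue degrees by $f_j$, so that $\sum e_jf_j=e$. Taking norms shows that
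\[
\mult_0(p_*D)=\sum_j f_j\,\ord_{E_j}(D)
\]
for every effective $\bQ$-Cartier divisor $D$ on $N$.

The ramification divisor $\Ram$ of $p$ is effective and $\bQ$-Cartier, and
\[
0<A_N(E_j)=me_j-\ord_{E_j}(\Ram).
\]
Hence $\ord_{E_j}(\Ram)\le me_j$ and $\ord_{E_j}(\beta)\le dA_N(E_j)\le dme_j$. The discriminant of $R$ over $R_0$ has divisor $p_*\Ram$, so its multiplicity is at most $me$. Similarly $\Nm(\beta)$ has multiplicity at most $dme$. For general linear coordinates $(s,x)$ on $\bC^m$, these multiplicities are the orders on the $x$-axis.

Thus $R/(s)$ is reduced, and its normalization $\overline R$ satisfies $x^{me}\overline R\subseteq R/(s)$. The algebra $\overline R\cong\prod_k\bC\{x^{1/n_k}\}$ is generated over $\bC\{x\}$ by $\bar z=(k+x^{1/n_k})_k$, whose discriminant has order less than $e$. Any lift $z\in R$ of $x^{me}\bar z$ has the required property.
\end{proof}

Next we truncate modulo a power of a Weierstrass polynomial. This device is used in Drinfeld's finite-dimensional models of arc spaces \cite{Dri02}. The last step of the proof is a form of Tougeron's finite determinacy argument \cite{Tou68}.

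\begin{lem}\label{lem:normal form}
There is an integer $\ell=\ell(m,d)$ with the following property. Given a $d$-bounded germ, after composing $\phi$ with an analytic automorphism of $(N,o)$ we can find $s,x,z$ as in Lemma \ref{lem:coordinates} and polynomials
\[
q\in\bC\{s\}[x],\qquad F,G_1,\dots,G_m\in\bC\{s\}[x,Z]
\]
of degree at most $\ell$ in $(x,Z)$ such that
\begin{enumerate}
\item $F$ is the characteristic polynomial of $z$ over $R_0$,
\item $q$ is a Weierstrass polynomial divisible in $R_0$ by $\disc(z)\,\Nm(\beta)$, and
\item $q\cdot(g_j\circ\phi)=G_j(x,z)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $s,x,z$ from Lemma \ref{lem:coordinates}, and let $F_0$ be the characteristic polynomial of $z$. Let $q$ be the Weierstrass polynomial of $x\,\disc(z)\,\Nm(\beta)$. Its degree is bounded, and
\[
qR\subseteq xR_0[z],\qquad q\in xF_0'(z)R,\qquad q\in x\beta R.
\]
Let $F$ be the monic polynomial obtained from $F_0$ by replacing the coefficients by their remainders modulo $q^3$. Then $F(z)\in q^3R$, and $F'(z)$ is a unit multiple of $F_0'(z)$. After division by $q^2F'(z)$, the equation $F(z+q^2h)=0$ takes the form $h+c_0+h^2c_1(h)=0$ with $c_0\in\fm$ and $c_1\in R[h]$. By the implicit function theorem, $F$ therefore has a root $z'\in z+q^2R$. Since $z'-z\in xR_0[z]$, Nakayama's lemma gives $R_0[z']=R_0[z]$. We replace $z$ by $z'$, which changes $\disc(z)$ by a unit. Now (1) and (2) hold.

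Put $\gamma=g\circ\phi$. Write $q\gamma_j$ as a polynomial in $z$ of degree less than $e$ with coefficients in $R_0$, and let $G_j$ be obtained by taking remainders modulo $q^3$. Then $\gamma_j':=G_j(x,z)/q$ belongs to $R$, and
\[
\gamma_j'-\gamma_j\in q^2R\subseteq\beta\fm^2.
\]
In particular $b\circ\gamma'$ is a unit multiple of $\beta$. It remains to find an automorphism $\alpha$ of $(N,o)$ with $\gamma\circ\alpha=\gamma'$.

The derivations $b\,\partial_j$ of $\cO(V)$ lift to the \'etale locus of $\phi$. As $N$ is normal, they extend to vector fields $\xi_j$ on $N$. For small $c\in\bC^m$, let $\Psi_c$ be the time-one flow of $\sum c_j\xi_j$ near $o$. It covers the time-one flow of $b\sum c_j\partial_j$ on $\bC^m$, which has the form $y\mapsto y+b(y)\vartheta(y,c)$ with $\vartheta$ holomorphic and $\vartheta(y,c)=c+O(|c|^2)$. By the implicit function theorem there are $c_1,\dots,c_m\in\fm^2$ with
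\[
\vartheta(\gamma,c)=(\gamma'-\gamma)/\beta.
\]
Set $\alpha(w)=\Psi_{c(w)}(w)$. Then $\gamma\circ\alpha=\gamma'$, and $\alpha$ is an automorphism because it is the identity modulo $\fm^2$.
\end{proof}

\subsection{The universal family}\label{ss:U}

Let $P$ be the affine space of tuples $(q,F,G_1,\dots,G_m)$ of polynomials of degree at most $\ell$, where $q\in\bC[x]$ and $F,G_j\in\bC[x,z]$. Define a locally closed subscheme $\cC\subseteq P\times\bA^2_{x,z}\times V$ by
\[
F=0,\qquad q\,g_j=G_j\quad(1\le j\le m),\qquad q\cdot\partial_zF\cdot(b\circ g)\ne0.
\]
The projection $\cC\to P\times\bA^1_x$ is \'etale.

Let $S\subseteq P$ be an irreducible closed subvariety with normalization $\tS$. Let $U_S$ be the normalization of the closure of $\cC\times_P\tS$ in $\tS\times\bA^2\times V$. It contains $\cC\times_P\tS$ as a dense open subset, and each of its components has dimension $\dim S+1$. Its singular locus has codimension at least two, so it does not dominate $\tS$. By generic smoothness there is a smooth dense open subset $S^\circ\subseteq S$ over which $U_S\to\tS$ is smooth.

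By noetherian induction, $P$ is the union of finitely many of the sets $S^\circ$. We let $U$ be the disjoint union of the corresponding $U_S$. This construction is algebraic and depends only on $(V,g,b,\ell)$.

\subsection{The retraction}

The extension of traces in the following proof is the classical moment argument for boundaries of analytic curves, cf. \cite{HL75}.

\begin{proof}[Proof of Theorem \ref{thm:retract}]
The statement is unchanged if $\phi$ is composed with an analytic automorphism, so we may use the normal form of Lemma \ref{lem:normal form}. Write $\bD_r=\{|x|<r\}$. Choose a small $r>0$ and then a small ball $\bB\subseteq\bC^{m-1}$ around $0$. We can represent $N$ as a normal closed analytic subset of $\bB\times\bD_{2r}\times\bC^k$, finite of degree $e$ over $\bB\times\bD_{2r}$, with $o$ the only point over the origin. We may assume that $q\ne0$ for $|x|\ge r/2$. Let $N_s$ be the fiber over $s\in\bB$, and set
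\[
K_s=N_s\cap\{|x|\le r\},\qquad\partial K_s=N_s\cap\{|x|=r\}.
\]
Let $N_{\rm bad}\subseteq N$ be the locus where $N$ is singular or $\phi$ is not a local isomorphism. It has dimension at most $m-2$. On $\{q\ne0\}$ the functions $(s,x,z)$ separate points, $N$ is smooth, and $\phi$ maps into the smooth locus of $V$. By purity of the branch locus, $N_{\rm bad}\subseteq\{q=0\}$.

\medskip

\noindent\emph{Step 1: the map $\iota$.} The polynomials of the normal form define a holomorphic map $a\colon\bB\to P$. Choose one of the finitely many $S$ such that $S^\circ$ contains the generic point of the Zariski closure of $a(\bB)$. Then $a$ lifts to $\tS$, and we use the same letter for the lift. The map $(a(s),x,z,\phi)$ sends $\{q\ne0\}\subseteq N$ into $\cC\times_P\tS$. Since $N$ is normal, it lifts to a holomorphic map $\iota\colon N\to U_S$ over $V$. Put $u=\iota(o)$.

We will twice use the following remark. Suppose that $K\subseteq N\setminus N_{\rm bad}$ is compact and that $\iota|_K$ is injective. Then the local inverses of $\phi$ glue to a holomorphic map $\psi$ over $V$ from a neighborhood of $\iota(K)$ in $U_S$ to $N$, with $\psi\circ\iota=\id$ near $K$. Its germ along $\iota(K)$ is unique.

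First take $K=\partial K_0$. The projection $U_S\to\tS\times\bA^1_x$ is \'etale along $\iota(K)$, and $\iota(K)$ is an $e$-sheeted covering of $\{a(0)\}\times\{|x|=r\}$. We obtain a connected open neighborhood $\Omega\subseteq\tS$ of $a(0)$, an open annulus $I$ around the circle $|x|=r$, an open neighborhood $\Sigma\subseteq U_S$ of $\iota(K)$ which is an $e$-sheeted covering of $\Omega\times I$, and a holomorphic map
\[
\psi\colon\Sigma\to N
\]
over $V$. We may assume that $z$ separates the sheets of $\Sigma$. For all small $s$, the set $\iota(\partial K_s)$ is the part of $\Sigma$ over $\{a(s)\}\times\{|x|=r\}$, and $\psi\circ\iota=\id$ near $\partial K_s$.

\medskip

\noindent\emph{Step 2: extension of traces.} The map $(z,\psi)$ takes values in $\bC^{1+m+k}$. For a polynomial $h$ on this space, summing $h(z,\psi)$ over the sheets of $\Sigma$ gives a holomorphic function $\tau_h$ on $\Omega\times I$. We claim that it extends holomorphically to $\Omega\times\bD$, where $\bD=\bD_r\cup I$.

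Choose a small general $s'\in\bB$. Then $t'=a(s')$ lies in $\Omega\cap S^\circ$. Since $\dim N_{\rm bad}<\dim\bB$, Sard's theorem shows that $N_{s'}$ is a smooth curve disjoint from $N_{\rm bad}$. The fiber $U_{S,t'}$ is also a smooth curve. The map $\iota\colon N_{s'}\to U_{S,t'}$ is injective outside a finite set, hence it is an open embedding. The remark in Step 1, with $K=K_{s'}$, gives a map $\psi'$ to $N$ defined near $\iota(K_{s'})$. By uniqueness it agrees with $\psi$ near $\iota(\partial K_{s'})$.

The set $\iota(K_{s'})$ is compact and open in $U_{S,t'}\cap\{|x|\le r\}$. Hence it has a relatively compact neighborhood $O$ in the domain of $\psi'$ whose closure meets $U_{S,t'}\cap\{|x|\le r\}$ only in $\iota(K_{s'})$. For $t\in\tS$ near $t'$, the set $O\cap U_{S,t}\cap\{|x|\le r\}$ is then compact, and over $|x|=r$ it coincides with the corresponding part of $\Sigma$. It is thus a branched covering of the closed disc of degree $e$. The trace of $h(z,\psi')$ on this covering extends $\tau_h(t,\cdot)$ to $\bD$.

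The Laurent coefficients of $\tau_h$ with respect to $x$ are holomorphic on $\Omega$. We have shown that those of negative index vanish near $t'$. As $\Omega$ is connected and normal, they vanish identically. This proves the claim.

\medskip

\noindent\emph{Step 3: the map $\rho$.} The coordinate ring of the symmetric power $\mathrm{Sym}^e\bC^{1+m+k}$ is generated by the sums $h(w_1)+\dots+h(w_e)$. By Step 2, the map $\Omega\times I\to\mathrm{Sym}^e\bC^{1+m+k}$ defined by $(z,\psi)$ extends to $\Omega\times\bD$. Its incidence set in $\Omega\times\bD\times\bC^{1+m+k}$ is analytic, and it is finite and open over $\Omega\times\bD$. Let $\cN$ be its normalization. The part of $\cN$ over $\Omega\times I$ is $\Sigma$, and it meets every component of $\cN$.

Both $z$ and $\psi$ extend to $\cN$; call the latter extension $\rho$. By the maximum principle, $\rho$ takes values in the convex set $\bB\times\bD_{2r}\times\bC^k$. By the identity theorem, it takes values in $N$. The inclusion $\Sigma\subseteq U_S$ therefore extends to a holomorphic map $j\colon\cN\to U_S$, induced by $(t,x,z,\phi\circ\rho)$. This map has finite fibers. It is injective over the dense open subset of $\Omega\times\bD$ where $z$ takes $e$ distinct values. Since $\cN$ and $U_S$ are normal of the same dimension, $j$ is an open embedding.

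Finally, $w\mapsto(a(s(w)),x(w),z(w),w)$ maps a neighborhood of $\partial K_0$ into the incidence set. By the identity theorem the same is true on the connected normal space $N\cap\{|s|<\eta,\ |x|<r\}$ for small $\eta$. The map lifts there to $\sigma$ with values in $\cN$, and $j\circ\sigma=\iota$, $\rho\circ\sigma=\id$. Thus $\rho\circ j^{-1}$ is the required retraction at $u$.
\end{proof}

\section{Boundedness of birational contractions}\label{sec:models}

The following condition is modeled on the hypothesis of \cite[Theorem 1.3]{Has26}.

\begin{defn}
Let $W$ be a smooth projective variety, $H$ an ample divisor, and $\delta>0$. A birational contraction $W\dashrightarrow Y$ is \emph{$(H,\delta)$-klt} if for every $\bQ$-divisor $0\le D\sim_\bQ H$ there is a klt pair $(Y,\Theta)$ with $\Theta\ge\delta D_Y$.
\end{defn}

If $H'$ is ample and $|kH-H'|\ne\emptyset$, then an $(H,\delta)$-klt contraction is $(H',\delta/k)$-klt.

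\begin{thm}\label{thm:uniform}
Let $\cW\to T$ be a smooth projective morphism with connected fibers over a scheme of finite type. Let $H$ be a relatively ample divisor and let $\delta>0$. Then the targets of the $(H,\delta)$-klt contractions of the closed fibers form a bounded family. The number of these contractions of a fiber is bounded independently of the fiber.
\end{thm}

We first treat a single fiber, then study morphisms in families, and finally deduce the results of the introduction.

\subsection{A common resolution}\label{ss:resolution}

Fix $W$ of dimension $n$. After changing $H$ and $\delta$, we may assume that $H=H_1+H_2$, where $H_1,H_2$ are very ample and $H_1-H_2\sim K_W$. Put $m=n+2$, $\bT=\mathbb G_m^2$, and
\[
V=\Spec\bigoplus_{i,j\ge0}H^0(W,iH_1+jH_2).
\]
The $\bT$-torsor over $W$ associated with $(H_1,H_2)$ is an invariant open subset of $V$. We say that $f\in\cO(V)$ has \emph{degree at most $k$} if its homogeneous components have bidegrees in $[0,k]^2$. Choose $g$ and $b$ as in Section \ref{sec:germs}, and choose $k_0$ such that $g_1,\dots,g_m$ and $b\circ g$ have degree at most $k_0$.

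For an $(H,\delta)$-klt contraction $W\dashrightarrow Y$, set
\[
\hY=\Spec_Y\bigoplus_{i,j\in\bZ}\cO_Y(iH_{1,Y}+jH_{2,Y}).
\]
This algebra is finitely generated by \cite[Corollaries 1.3.2 and 1.4.3]{BCHM}, applied on \'etale charts. The morphism $\hY\to Y$ is a good quotient by $\bT$, and pushforward of sections defines a morphism $\phi\colon\hY\to V$.

Let $Y^\circ\subseteq Y$ be the open subset on which $Y\dashrightarrow W$ is an open immersion. Its complement has codimension at least two. Over $Y^\circ$, the space $\hY$ is a $\bT$-torsor and $\phi$ is an open immersion. Locally over $Y$, every function on this torsor extends to $\hY$, so its complement in $\hY$ also has codimension at least two.

The volume estimate in the next proof adapts the argument of \cite[Section 3]{HQZ25}.

\begin{lem}\label{lem:bounded germ}
There is $d$, depending only on $n$, $\delta$ and $k_0$, such that for every $(H,\delta)$-klt contraction $W\dashrightarrow Y$, an \'etale chart of $\hY$ at any closed point is a $d$-bounded germ.
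\end{lem}

\begin{proof}
Since $K_Y\sim H_{1,Y}-H_{2,Y}$, we have $K_{\hY}\sim0$. Let $(Y,\Theta)$ be klt, and write $K_{\hY}+\widehat\Theta$ for the pullback of $K_Y+\Theta$. A $\bT$-invariant divisor $E$ over $\hY$ gives a valuation of the form
\[
\sum_\alpha f_\alpha\chi^\alpha\mapsto\min_\alpha\{v(f_\alpha)+\langle\lambda,\alpha\rangle\},
\]
where $\lambda\in\bZ^2$ and $v$ is a multiple of a divisorial valuation over $Y$. Here $v\ne0$, because the generic fiber of $\hY\to Y$ is a torsor. The invariant volume form of $\bT$ has simple poles along toric divisors, so $A_{\hY,\widehat\Theta}(E)=A_{Y,\Theta}(v)>0$. By equivariant resolution, $(\hY,\widehat\Theta)$ is klt. In particular $\hY$ is klt.

Now let $E$ be any prime divisor over $\hY$, and put $A(E)=A_{\hY}(E)$. A nonzero homogeneous $f\in\cO(V)$ of degree at most $k$ defines a divisor $D$ on $W$ with $\frac1kD\le D'\sim_\bQ H$ for some $D'$. Choosing $\Theta\ge\delta D'_Y$ above, we obtain
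\begin{equation}\label{eq:homogeneous}
\ord_E(f)\le k\delta^{-1}A(E).
\end{equation}
To treat inhomogeneous functions, let $\omega$ generate $K_{\hY}$ and let $\theta$ be a vector field on $\hY$. On a klt variety, reflexive differential forms extend regularly to any resolution \cite[Theorem 1.4]{GKKP11}. This applies to the contraction $i_\theta\omega$. Hence $\frac{\theta f}{f}\,\omega=\frac{df}{f}\wedge i_\theta\omega$ has at most a simple pole along $E$, which means that
\[
\ord_E(\theta f)\ge\ord_E(f)-A(E).
\]
Let $\theta_1,\theta_2$ be the Euler fields of the $\bT$-action. If $f\ne0$ has degree at most $k$, each homogeneous component of $f$ is obtained, up to a scalar, by applying $2k$ operators of the form $\theta_i-j$ with $j\in\bZ$. Together with \eqref{eq:homogeneous}, this gives
\begin{equation}\label{eq:order}
\ord_E(f)\le CkA(E),\qquad C:=2+\delta^{-1}.
\end{equation}
Equivalently, $(\hY,\frac1{Ck}\dv f)$ is lc. In particular $(\hY,\frac1{Ck_0}\dv\,\beta)$ is lc.

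Let $v$ be a valuation centered at a closed point $o$ of an \'etale chart $N$, with $A_N(v)<\infty$. By log canonicity, every nonzero polynomial of degree at most $k$ in $g_1,\dots,g_m$ has value at most $Ck_0kA_N(v)$. These polynomials span a space of dimension $\binom{k+m}{m}$, which therefore injects into the quotient of $\cO_{N,o}$ by the ideal $\{v>Ck_0kA_N(v)\}$. Letting $k\to\infty$, we get $\hvol(o,N)\ge(Ck_0)^{-m}$. Theorem \ref{thm:mult} now bounds $\mult_oN$.
\end{proof}

Let $U\to V$ be given by Theorem \ref{thm:retract} for this $d$. We discard the components that do not dominate $V$, as they contain none of the points $u$. We then have a rational map $U\dashrightarrow W$, dominant on each component. By flattening \cite[Th\'eor\`eme 5.2.2]{RG71} and resolution of singularities, there is a birational morphism $\tW\to W$ from a smooth projective variety such that the closure
\[
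\Gamma\subseteq U\times\tW
\]
of the graph is flat over $\tW$. The fibers $\Gamma_u\subseteq\tW$ of $\Gamma\to U$ have bounded degree, because $U$ is of finite type.

\begin{lem}\label{lem:common resolution}
For every $(H,\delta)$-klt contraction $W\dashrightarrow Y$, the induced map $\tW\dashrightarrow Y$ is a morphism. Each of its closed fibers is, as a set, one of the $\Gamma_u$.
\end{lem}

\begin{proof}
Let $\Lambda\subseteq\tW\times Y$ be the closure of the graph. Let $W^\circ$ be a common dense open subset of $\tW$, $W$ and $Y^\circ$. Fix a closed point $y\in Y$ and a point $o$ in the unique closed $\bT$-orbit of $\hY$ over $y$. Let $u$, $\iota$ and $\rho$ be given by Lemma \ref{lem:bounded germ} and Theorem \ref{thm:retract}.

We first show that $(w,y)\in\Lambda$ implies $w\in\Gamma_u$. Let $\widehat\Lambda$ be the closure of the preimage of $W^\circ$ in $\Lambda\times_Y\hY$. A good quotient maps closed invariant subsets to closed subsets, so $\widehat\Lambda\to\Lambda$ is surjective. Its fiber over $(w,y)$ is closed, invariant and nonempty, and therefore contains $o$. Near this point we have the continuous map
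\[
\widehat\Lambda\to U\times\tW,\qquad(w',o')\mapsto(\iota(o'),w').
\]
It takes values in $\Gamma$ over $W^\circ$, since $\iota$ is a map over $V$. Hence $(u,w)\in\Gamma$.

Next we show that if $w\in\Gamma_u$ and $(w,y')\in\Lambda$, then $y'=y$. Let $\bar\rho\colon(U,u)\to(Y,y)$ be the composition of $\rho$ with the quotient map. Near $(u,w)$, the map
\[
\Gamma\to\tW\times Y,\qquad(u',w')\mapsto(w',\bar\rho(u'))
\]
takes values in $\Lambda$ on a dense open subset, and hence everywhere. Choose $w_i\in W^\circ$ converging to $w$ in $\tW$ and to $y'$ in $Y$. The flat morphism $\Gamma\to\tW$ is open in the classical topology. After passing to a subsequence, there are thus $(u_i,w_i)\in\Gamma$ with $u_i\to u$. Then $\bar\rho(u_i)$ is the point $w_i$ of $Y$, so $y'=\lim\bar\rho(u_i)=y$.

Letting $y$ vary, the two assertions show that $\Lambda\to\tW$ is bijective. It is an isomorphism by Zariski's main theorem. They also show that the fiber over $y$ is $\Gamma_u$.
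\end{proof}

\subsection{Contractions in families}

\begin{lem}\label{lem:families}
Let $\cW\to T$ be a polarized smooth projective morphism with connected fibers over a scheme of finite type, and let $k$ be a positive integer. Consider the birational morphisms $\pi\colon\cW_t\to Y$, where $t$ is a closed point, $Y$ is a Moishezon variety with rational singularities, and all closed fibers of $\pi$ have degree at most $k$. Then the varieties $Y$ are bounded, and the number of such $\pi$ is bounded independently of $t$.
\end{lem}

\begin{proof}
By noetherian induction, we may assume that $T$ is smooth and irreducible, and we may replace it by a variety mapping to it by a dominant \'etale morphism. The reduced connected closed subsets of degree at most $k$ in the fibers of $\cW\to T$ are bounded. Hence they all occur in finitely many flat families of connected closed subschemes, with bases $B_1,\dots,B_p$ over $T$. After stratifying the $B_i$ and replacing $T$, each $B_i\to T$ is smooth and surjective with connected fibers.

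In a flat family of connected compact subspaces, the locus of members contracted by a given holomorphic map is open and closed. Therefore $\pi$ contracts either all or none of the members parametrized by $B_{i,t}$. Let $J(\pi)$ be the set of $i$ for which it contracts all of them. Every fiber of $\pi$ is such a member, so $J(\pi)$ determines the fibers of $\pi$. Since $Y$ is normal, it determines $\pi$. There are thus at most $2^p$ morphisms for each $t$.

Fix $J\subseteq\{1,\dots,p\}$, and let $K$ be an algebraic closure of $\bC(T)$. Consider the morphisms $h$ from $\cW_K$ to proper algebraic spaces over $K$ that contract the families indexed by $J$. Each defines a closed subset
\[
R_h=\{(w,w')\mid h(w)=h(w')\}\subseteq\cW_K\times\cW_K.
\]
Taking products of morphisms shows that these subsets are stable under finite intersection. Hence there is a smallest one, and by Stein factorization it comes from a surjection $h$ with connected fibers and normal target. After replacing $T$, this extends to a surjection $h\colon\cW\to\cY$ with connected fibers such that $\cY\to T$ is proper with normal fibers, $h$ contracts the families indexed by $J$, and every component of $R=\cW\times_\cY\cW$ dominates $T$.

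All these data are defined over a countable algebraically closed subfield of $\bC$. If $t'\in T(\bC)$ is generic over that subfield, then an isomorphism of fields $\bC\cong K$ identifies $h_{t'}$ with $h_K$. So $h_{t'}$ has the same minimality property for very general $t'$.

Now let $\pi\colon\cW_t\to Y$ satisfy $J(\pi)=J$. We claim that $Y\cong\cY_t$, which will finish the proof. Each fiber of $\pi$ belongs to a family indexed by $J$, so it is contracted by $h_t$.

For the converse, note that $\pi_*\cO_{\cW_t}=\cO_Y$ and $R^1\pi_*\cO_{\cW_t}=0$. A morphism of compact complex spaces with these properties extends to every small deformation of its source \cite[Proposition 11.4]{KM92}. Thus $\pi$ extends to a holomorphic map $\Pi\colon\cW|_\bB\to\cY'$ over a ball $\bB\subseteq T$ around $t$. Each $B_i|_\bB$ is connected, so $\Pi$ contracts the families indexed by $J$. The image of each $\Pi_{t'}$ is a Moishezon space. By minimality, $\Pi(w)=\Pi(w')$ for all $(w,w')\in R$ lying over a very general $t'\in\bB$. These points are dense in $R|_\bB$, because every component of $R$ dominates $T$. Hence the equality also holds on $R_t$. So $\pi$ and $h_t$ have the same fibers. As their targets are normal, $Y\cong\cY_t$.
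\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We again use noetherian induction, and we may replace $T$ as in the previous proof. The data $H_1,H_2,V,g,b,k_0$, the schemes $U_S$ of Section \ref{ss:U}, and $\tW$ and $\Gamma$ are constructed algebraically, without reference to any contraction. We construct them for the geometric generic fiber and spread them out over $T$.

After shrinking $T$, the properties used above hold on every closed fiber. Namely, $V$ is normal, bigraded in nonnegative degrees, and contains the torsor as an invariant open subset; $g$ is finite; $b$ has the two properties required in Section \ref{sec:germs}; the closures and normalizations defining $U$ and $\Gamma$ commute with passing to the fiber; the sets $S^\circ$ cover $P$ and $U_S$ is smooth over them; $\tW$ is smooth; and $\Gamma\to\tW$ is flat. The constants $\delta$, $k_0$, $d$ and $\ell$ can be taken to be the same on all fibers.

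By Lemma \ref{lem:common resolution}, every $(H,\delta)$-klt contraction of $\cW_t$ gives a morphism $\tW_t\to Y$ whose fibers have degree bounded independently of $t$. Since $Y$ underlies a klt pair, it has rational singularities. The theorem follows from Lemma \ref{lem:families}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main:contraction}]
The polarized varieties $(X,L)$ are bounded. Hence there are an integer $k$ and a family $(\cW\to T,H)$ as in Theorem \ref{thm:uniform} such that each $X$ has a resolution $f\colon\cW_t\to X$ with $|kf^*L-H|\ne\emptyset$. It suffices to find $\delta=\delta(n,r)>0$ such that every MMP type contraction $X\dashrightarrow Y$ induces an $(H,\delta)$-klt contraction of $\cW_t$.

By Fujita approximation \cite[Theorem 11.4.4]{Laz04}, there are a resolution $\nu\colon X_1\to X$ and a nef $\bQ$-divisor $M$ on $X_1$ with $M^n\ge\frac1{2r}$ and $\nu^*\Delta-M$ pseudo-effective. Then $\nu^*L-M$ is pseudo-effective, so $M^{n-1}\cdot\nu^*L\le L^n\le r$. Put $\eta=1/(3nr^2)$. By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, $M-\eta\nu^*L$ is big. Hence $\Delta-\eta L$ is big.

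Consequently, for each $0\le D\sim_\bQ H$ on $\cW_t$ there is $\Delta_D\sim_\bR\Delta$ with $\Delta_D\ge\frac\eta kf_*D$. By Theorem \ref{thm:lct} there is $c=c(n,r)\in(0,1)$ such that $(X,\Delta+2c\Delta_D)$ is lc. Therefore
\[
\Theta:=(1-c)\Delta+c\Delta_D\sim_\bR\Delta
\]
is a klt boundary on $X$. By \eqref{eq:change boundary} the pair $(Y,\Theta_Y)$ is klt, and $\Theta_Y\ge\frac{c\eta}kD_Y$. We take $\delta=c\eta/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:Fano}]
We may assume that $\varepsilon\le1$. In case (2), the pullback of $-(K_X+\Delta)$ to a projective resolution is the sum of an ample divisor and an arbitrarily small multiple of a fixed effective divisor. So there is $0\le G\sim_\bR-(K_X+\Delta)$ such that $(X,\Delta+G)$ is $\frac\varepsilon2$-lc. It thus suffices to treat case (1).

Let $(X',\Delta')$ be given by Lemma \ref{lem:projective model}(2). It also satisfies (1). By Theorem \ref{thm:projective}, $X'$ is bounded and $\vol(\Delta')=\vol(-K_{X'})$ is bounded away from zero. Boundedness provides a very ample divisor $L$ of bounded degree such that $L+K_{X'}\sim_\bR L-\Delta'$ is pseudo-effective. Hence $(X',\Delta')\in\cP(n,r)$ for some $r=r(n,\varepsilon)$. The map $X'\dashrightarrow X$ is small and crepant, so it is an MMP type contraction. Now apply Theorem \ref{main:contraction}.
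\end{proof}

\begin{proof}[Proof of Theorem \ref{main:gt}]
Let $X'$ be given by Lemma \ref{lem:projective model}(2) with $\Delta=0$. By Theorem \ref{thm:projective}, $X'$ is bounded and $\vol(K_{X'})$ is bounded away from zero. In particular, there is a very ample divisor $L$ of bounded degree with $L-K_{X'}$ pseudo-effective. As $K_{X'}$ is semiample, we can choose $0\le\Delta'\sim_\bQ K_{X'}$ such that $(X',\Delta')$ is $\frac\varepsilon2$-lc. Then $(X',\Delta')\in\cP(n,r)$ for some $r=r(n,\varepsilon,v)$. By \eqref{eq:change boundary}, $X'\dashrightarrow X$ is an MMP type contraction of this pair, and Theorem \ref{main:contraction} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:finite}]
If $\pm(K_X+\Delta)$ is big, we add to $\Delta$ a small multiple of an effective divisor $\bR$-linearly equivalent to it. By \eqref{eq:change boundary} this does not change the set of MMP type contractions, so we may assume that $\Delta$ is big. The pair $(W,\Delta_W)$ of Lemma \ref{lem:projective model}(1) belongs to $\cP(n,r)$ for $r\gg0$. Each MMP type contraction of $(X,\Delta)$ gives one of $(W,\Delta_W)$, and Theorem \ref{main:contraction} gives the first statement. The second follows because a $K$-equivalence of manifolds is small and crepant.
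\end{proof}

\begin{rem}\label{rem:example}
The following threefolds are of the kind studied in \cite[\S5.3]{Kol91}. Blow up $\bP^3$ along a smooth curve of type $(3,k)$ on a smooth quadric. Let $H$ be the pullback of a plane and $E$ the exceptional divisor. The strict transform $Q\sim2H-E$ of the quadric has normal degree $-1$ on one ruling, so it contracts along that ruling to give a Moishezon manifold $X_k$ with $b_2=1$. The pullback of $-K_{X_k}$ is $2(3H-E)\sim2(H+Q)$, which is big. However, $(-K_{X_k})^3=8(6-k)$, so the $X_k$ are not bounded. By Theorem \ref{main:Fano}, for each $\varepsilon>0$ only finitely many values of $k$ allow an $\varepsilon$-lc Calabi--Yau boundary on $X_k$.
\end{rem}

\end{document}
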